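\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Ground state solutions for the Schr\"odinger-Maxwell equations
under conditions at zero and at infinity only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with least action solutions of the system
\[
\left\{
\begin{array}{ll}
-\Delta u+Vu+\lambda\phi u=f(u)&\hbox{in }\RT,\\
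-\Delta\phi=u^2&\hbox{in }\RT,
\end{array}
\right.
\]
where $V,\lambda>0$. We find a ground state for every continuous subcritical $f$ which is $o(t)$ at zero and satisfies, only near infinity, the Ambrosetti-Rabinowitz condition with an exponent $\mu>3$. Subquadratic nonlinearities are also treated. The value $3$ is optimal, and the Berestycki-Lions conditions alone do not suffice: for each $2<p<5$ there is a nondecreasing $f$, comparable with $|t|^{p-1}t$, such that no ground state exists for any $V$ and $\lambda$.
\end{abstract}

\tableofcontents

\section{Introduction}

The object of this paper is the electrostatic Schr\"odinger-Maxwell system
\begin{equation}\label{SM}\tag{$\mathcal{SM}$}
\left\{
\begin{array}{ll}
-\Delta u+Vu+\lambda\phi u=f(u)&\hbox{in }\RT,\\
-\Delta\phi=u^2&\hbox{in }\RT,
\end{array}
\right.
\end{equation}
with positive constants $V,\lambda$ and unknowns $(u,\phi)\in H^1(\RT)\times\mathcal D^{1,2}(\RT)$. We write $F(t)=\int_0^tf$. A {\it ground state solution} is a nontrivial solution whose action does not exceed that of any other nontrivial solution, whatever its sign or symmetry.

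For $f(t)=|t|^{p-1}t$, Ruiz \cite{Ru} found positive radial solutions for every $\lambda$ when $2<p<5$. He also showed that, when $1<p\le2$, nontrivial solutions exist only if $\lambda$ is not too large. Azzollini and Pomponio \cite[Theorem 1.1]{AP} proved that a ground state exists for $2<p<5$. Non-constant potentials in this range were studied in \cite{ZZ}, and the case $V=0$ in \cite{IR}.

More general nonlinearities have been considered by several authors, see for instance \cite{LHT,SuMa,TC}. As far as we know, the extensions of the theorem of \cite{AP} rest on a sign or monotonicity condition on the {\it whole} real line, the model being $tf(t)\ge3F(t)$. The reason is that the action of a solution equals
\[
\frac23\irt\Big(\frac V2u^2+f(u)u-3F(u)\Big),
\]
and a positive integrand gives both a priori bounds and lower semicontinuity. For $\lambda=0$, on the contrary, Berestycki and Lions \cite{BL} need only conditions at zero and at infinity, and one point where $F(t)>Vt^2/2$. Under their hypotheses, Azzollini, d'Avenia and Pomponio \cite{ADP} obtained a positive radial solution of \eqref{SM} for small $\lambda$, but not a ground state.

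Our first result removes every condition on $f$ between zero and infinity.

\begin{theorem}\label{main}
Let $f\in C(\R,\R)$ satisfy
\begin{itemize}
\item[({\bf f1})] $f(t)=o(t)$ as $t\to0$ and $f(t)=o(t^5)$ as $|t|\to\infty$;
\item[({\bf f2})] there is $\mu>3$ such that $0<\mu F(t)\le tf(t)$ for $|t|$ large.
\end{itemize}
Then \eqref{SM} has a ground state solution for all $V>0$ and $\lambda>0$.
\end{theorem}

This covers $f(t)=|t|^{p-1}t+b|t|^{q-1}t$ for all $p\in\,]2,5[$, $q\in\,]1,p[$ and $b\in\R$, for example a cubic term plus a Slater term ($q=5/3$) of any size.

Theorem \ref{main} is a special case of a result on the system
\begin{equation}\label{SMg}
\left\{
\begin{array}{ll}
-\Delta u+\lambda\phi u=g(u)&\hbox{in }\RT,\\
-\Delta\phi=u^2&\hbox{in }\RT.
\end{array}
\right.
\end{equation}
Set $G(t)=\int_0^tg$ and $\Theta(t)=tg(t)-3G(t)$. Our hypotheses are:
\begin{itemize}
\item[({\bf g1})] $g\in C(\R,\R)$ and $|g(t)|\le C(|t|+|t|^5)$;
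\item[({\bf g2})] $\limsup_{t\to0}g(t)/t<0$;
\item[({\bf g3})] $\limsup_{|t|\to\infty}g(t)/t^5\le0$;
\item[({\bf g4})] one of the following holds as $t\to+\infty$, and one holds as $t\to-\infty$:
\begin{align*}
&({\bf Q})\quad\limsup\frac{g(t)}{t|t|}<2\sqrt\lambda;\\
&({\bf S})\quad\liminf\frac{\Theta(t)}{t^2}>0\quad\hbox{and}\quad
\big((g(t)/t)^+\big)^{3/2}=o(\Theta(t)).
\end{align*}
\end{itemize}
The second equation of \eqref{SMg} gives $\phi=\phi_u:=\frac1{4\pi|x|}*u^2$. Solutions then correspond to critical points in $H^1(\RT)$ of the action
\[
I_\lambda(u)=\frac12\irt|\n u|^2+\frac\lambda4\irt\phi_uu^2-\irt G(u).
\]
We call $\Sol_\lambda$ the set of its nontrivial critical points.

\begin{theorem}\label{main2}
Let $\lambda>0$ and assume ({\bf g1-4}).
\begin{itemize}
\item[i)] For every $b\in\R$ the set $\{u\in\Sol_\lambda\mid I_\lambda(u)\le b\}$ is compact in $H^1(\RT)$ up to translations. In particular, \eqref{SMg} has a ground state solution if and only if it has a nontrivial solution.
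\item[ii)] A nontrivial solution exists if $I_\lambda(w)<0$ for some radial $w$. There is such a $w$ if $G(\zeta)>0$ for some $\zeta$ and $\lambda$ is small, and also if $\limsup_{|t|\to\infty}G(t)/|t|^3=+\infty$ and $\lambda$ is arbitrary.
\end{itemize}
\end{theorem}

Condition ({\bf Q}) holds, for every $\lambda$, for subquadratic, saturable and focusing-defocusing cubic-quintic nonlinearities.

One would like to drop ({\bf g4}) and obtain, at least for small $\lambda$, the exact analogue of the theorem of Berestycki and Lions. That statement is false. Even a bounded factor in front of the power can destroy the conclusion of \cite{AP}.

\begin{theorem}\label{nonex}
Let $p\in\,]2,5[$ and $\mu\in\,]2,3[$. For each of the two properties
\begin{itemize}
\item[a)] $f$ is nondecreasing and $c\,t^p\le f(t)\le t^p$ for all $t>0$, with $c>0$;
\item[b)] $0<\mu F(t)\le tf(t)\le t^4$ for all $t\ne0$,
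\end{itemize}
there is an odd continuous $f$ with that property such that, for all $V>0$ and $\lambda>0$, \eqref{SM} has a sequence of positive radial solutions whose action tends to $-\infty$. In particular \eqref{SM} has no ground state solution.
\end{theorem}

For $\mu=3$, the function $f(t)=|t|t$ gives no nontrivial solution when $\lambda\ge1/4$, by \cite{Ru}. Hence the range $\mu>3$ in Theorem \ref{main} is optimal.

The obstacle in Theorems \ref{main} and \ref{main2} is that $\Theta$ may change sign, and solutions with negative action do occur (Remark \ref{re:neg}). Many distant copies of such a solution almost solve the system and have arbitrarily low action. Thus we need a property that distinguishes exact solutions from approximate ones. We use the balance of forces: the Coulomb repulsion between two parts of a solution must be compensated by a stress on every surface separating them. For a solution with too many bumps, we construct a surface on which the stress is too small. No bound on $\|u\|_\infty$ or $\|\phi_u\|_\infty$ is available under ({\bf S}), and none is used in this construction.

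Cutting a charge distribution by planes is a known device for {\it minimizers} of Coulomb energies, see \cite{FKN,NV}. There one compares energies, which is not possible for arbitrary critical points.

Section \ref{se:ex} contains the proofs of Theorems \ref{main} and \ref{main2}, and Section \ref{se:nonex} that of Theorem \ref{nonex}.

\vspace{0.4cm}
\begin{center}{\bf NOTATION}\end{center}
\begin{itemize}
\item $\|\cdot\|_s$ and $\|\cdot\|$ are the norms of $L^s(\RT)$ and $H^1(\RT)$, and $H^1_r$ is the subspace of radial functions;
\item $B_r(x)$ is the closed ball with center $x$ and radius $r$, and $B_r=B_r(0)$;
\item $x_1$ is the first coordinate of $x$, $t^\pm=\max\{\pm t,0\}$, and $\#Z$ is the cardinality of $Z$;
\item $c$ and $C$ denote positive constants whose value may vary; numbered constants keep their value.
\end{itemize}

\section{The existence results}\label{se:ex}

\subsection{Some preliminary results}

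In this subsection and in the next one we assume only ({\bf g1-3}). We fix $\lambda_0>0$ and consider $u\in\Sol_\lambda$ with $\lambda\ge\lambda_0$, writing $\phi=\phi_u$. Constants never depend on $u$ or $\lambda$.

By Kato's inequality,
\begin{equation}\label{eq:kato}
-\Delta|u|\le W|u|,\qquad W:=(g(u)/u)^+\le C(1+u^4),
\end{equation}
with $W=0$ where $u=0$. The Brezis-Kato argument \cite{BK} and elliptic regularity show that $u\in H^2(\RT)\cap C^1(\RT)$ and that $u\to0$ at infinity. The Nehari and Pohozaev identities (see \cite{DM} and the Appendix of \cite{ADP}) are
\[
\|\n u\|_2^2+\lambda\irt\phi u^2=\irt g(u)u,\qquad
\frac12\|\n u\|_2^2+\frac{5\lambda}4\irt\phi u^2=3\irt G(u).
\]
Together they give
\begin{equation}\label{eq:action}
I_\lambda(u)=\frac23\irt\Theta(u).
\end{equation}

By ({\bf g2}) we can fix $m,\delta>0$ with $g(t)t\le-mt^2$ for $|t|\le\delta$. The set
\[
A:=\{x\in\RT\mid|u(x)|\ge\delta\}
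\]
is compact, and it is nonempty by the Nehari identity. Among the subsets of $A$ whose points have mutual distances at least $1$, choose one, $P$, of largest cardinality, and put $n(u):=\#P$. Every point of $A$ is within distance $1$ of $P$, and the balls $B_3(z)$, $z\in P$, have bounded overlap.

We set $\T:=|\n u|^2+\lambda\phi u^2+|G(u)|$ and, for a bounded Lipschitz function $\eta$,
\[
\Rep(\eta):=\irt\irt\big(\eta(x)-\eta(y)\big)\frac{x_1-y_1}{|x-y|^3}\,u^2(x)u^2(y)\,dx\,dy.
\]
The balance of forces takes the following form.

\begin{lemma}\label{le:force}
For every bounded Lipschitz $\eta$ we have $\Rep(\eta)\le C\irt|\n\eta|\,\T$.
\end{lemma}

\begin{proof}
Exchanging $x$ and $y$, we see that $\Rep(\eta)=-8\pi\irt\eta u^2\partial_1\phi$. We multiply the equation by $\eta\,\partial_1u\in H^1(\RT)$ and integrate by parts. The result is
\[
\frac\lambda{16\pi}\Rep(\eta)=\irt\partial_1\eta\Big(\frac12|\n u|^2+\frac\lambda2\phi u^2-G(u)\Big)-\irt\partial_1u\,\n u\cdot\n\eta.\qedhere
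\]
\end{proof}

\begin{lemma}\label{le:decay}
Let $E\subset\RT$ be measurable and $E'=\{x\mid\dist(x,E)\le1\}$.
\begin{itemize}
\item[i)] If $|u|\le K$ on $E'$, then $\int_E\T\le C(K)\int_{E'}u^2$.
\item[ii)] $\min\{u^2(x),\delta^2\}\le Ce^{-c\dist(x,A)}$, and $\irt\min\{u^2,\delta^2\}\le Cn(u)$.
\item[iii)] If $s\in\R$, $h\ge3$, $E\subset\{s\le x_1\le s+1\}$ and $\dist(E,A)\ge h+1$, then
\[
\int_E\T\le Ce^{-ch}\int_{\{|x_1-s|\le2h\}}u^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For i), test the equation with $\rho^2u$, where $\rho=(1-\dist(\cdot,E))^+$, and use $|g(u)u|+|G(u)|\le C(K)u^2$ on $E'$.

Outside $A$ we have $\Delta(u^2)\ge2mu^2$. Suppose that $\dist(x,A)\ge r\ge1$. For $t\le r$, the mean of $u^2$ on $\partial B_t(x)$ is then at least $u^2(x)\sinh(\sqrt{2m}\,t)/(\sqrt{2m}\,t)$. Integrating in $t$ we get
\begin{equation}\label{eq:mean}
u^2(x)\le Ce^{-cr}\int_{B_r(x)}u^2.
\end{equation}
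The last integral is at most $Cr^3$, so the first inequality in ii) holds with a smaller $c$. The second follows from $e^{-c\dist(x,A)}\le C\sum_{z\in P}e^{-c|x-z|}$.

For iii), apply i) with $K=\delta$ and integrate \eqref{eq:mean}, with $r=h$, over $E'$. Fubini's theorem produces a factor $Ch^3$, which is absorbed by decreasing $c$.
\end{proof}

We say that $\Psi\in C(\R,\R)$ is an {\it admissible weight} if $\Psi(t)\ge t^2$ for all $t$, $\Psi(t)=O(t^2)$ as $t\to0$, and
\begin{equation}\label{eq:adm}
\big((g(t)/t)^+\big)^{3/2}=o(\Psi(t))\qquad\hbox{as }|t|\to\infty.
\end{equation}
We fix such a weight, on which the constants may depend, and introduce the finite measure
\[
\nu(\Omega):=\int_\Omega\Psi(u).
\]

\begin{lemma}\label{le:local}
For every $M>0$ there is $K>0$ with the following property. If $\nu(B_3(x))\le M$, then $|u|\le K$ on $B_2(x)$. If in addition $x\in A$, then
\[
\int_{B_1(x)}u^2\ge\frac1K,\qquad\phi(x)\le K.
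\]
In particular there is $c_0>0$ such that $\nu(B_3(x))\ge c_0$ for all $x\in A$.
\end{lemma}

\begin{proof}
Here the constants depend on $M$. Let $\beta\ge1$ and let $\rho$ be a cut-off function supported in $B_3(x)$. Testing \eqref{eq:kato} with $\rho^2|u|^{2\beta-1}$ and using the Sobolev inequality, we get
\[
\big\|\rho|u|^\beta\big\|_6^2\le C_\beta\irt(|\n\rho|^2+W\rho^2)|u|^{2\beta}.
\]
By \eqref{eq:adm}, $W\le C_\eps+\eps\Psi(u)^{2/3}$ for every $\eps>0$. The second term contributes at most $C_\beta\eps M^{2/3}\|\rho|u|^\beta\|_6^2$ and is absorbed when $\eps$ is small. Starting from $\int_{B_3(x)}u^2\le M$ and taking first $\beta=1$, then $\beta=3$, we bound $u$ in $L^{18}(B_{5/2}(x))$. Hence $W|u|$ is bounded in $L^{18/5}(B_{5/2}(x))$. The local maximum principle for subsolutions \cite[Theorem 8.17]{GT} gives $|u|\le C$ on $B_2(x)$.

Let now $x\in A$. Since $-\Delta|u|\le C|u|$ on $B_2(x)$, the same principle gives $\delta^2\le C\int_{B_1(x)}u^2$. By i) of Lemma \ref{le:decay} we have $\int_{B_1(x)}\phi u^2\le C$, so $\phi(y)\le C$ at some $y\in B_1(x)$. For $z\notin B_2(x)$ we have $|y-z|\le\frac32|x-z|$. Therefore
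\[
\phi(x)\le\int_{B_2(x)}\frac{u^2(z)}{4\pi|x-z|}\,dz+\frac32\phi(y)\le C.
\]
The last assertion follows from the case $M=1$.
\end{proof}

The next lemma is needed for condition ({\bf Q}). The comparison of $u$ with a multiple of $\phi$ is taken from \cite{JZ,Ru}; we iterate it.

\begin{lemma}\label{le:sup}
Suppose that $g(t)\le at^2$ for $t\ge K_0>0$, where $0<a<2\sqrt{\lambda_0}$. Then $u$ is bounded above by a constant depending only on $a$, $K_0$ and $\lambda_0$.
\end{lemma}

\begin{proof}
Let $b\ge0$ and $K\ge K_0$. If $g(u)-\lambda\phi u-bu^2\le0$ on $\{u>K\}$, then
\begin{equation}\label{eq:comp}
u\le b\phi+K.
\end{equation}
To see this, test the equation for $u-b\phi$ with the compactly supported function $(u-b\phi-K)^+$.

Put $\gamma=\sqrt{\lambda_0}-a/2$ and take an integer $N\ge a/\gamma$. Then \eqref{eq:comp} holds with $b=N\gamma$ and $K=K_0$. Suppose that it holds for some $b\ge\gamma$ and $K\ge K_0$. Since $b+\lambda_0/b\ge2\sqrt{\lambda_0}$, on $\{u>K\}$ we have
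\[
g(u)-\lambda\phi u-(b-\gamma)u^2\le\Big(a+\gamma-b-\frac{\lambda_0}b\Big)u^2+\frac{\lambda_0K}bu\le-\gamma u^2+\frac{\lambda_0K}\gamma u.
\]
So \eqref{eq:comp} holds with $b-\gamma$ and $\lambda_0K/\gamma^2>K$ in place of $b$ and $K$. After $N$ steps we reach $b=0$.
\end{proof}

\subsection{An estimate on the number of bumps}

We shall use twice a consequence of the weak type estimate for the Hardy-Littlewood maximal function. If $\omega$ is a finite positive measure on $\R$ and $J$ is a bounded interval of length $|J|>0$, there is $s\in J$ such that
\begin{equation}\label{eq:max}
\omega([s-t,s+t])\le C\,\frac{\omega(\R)}{|J|}\,t\qquad\hbox{for all }t>0,
\end{equation}
where $C$ is an absolute constant.

We first show that a point where $\phi$ is bounded is surrounded, within a bounded distance, by a sphere across which both stress and repulsion are small.

\begin{lemma}\label{le:sphere}
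Given $M,N,\tau,r_0>0$, there is $r_1>r_0$ with the following property. Suppose that $\phi(z)\le N$ and $\nu(B_t(z))\le Mt$ for all $t\ge r_0$. Then, for some $r\in[r_0,r_1]$, the function $\chi(x)=\min\{1,(|x-z|-r)^+\}$ satisfies
\[
\irt|\n\chi|\,\T+\irt\irt\frac{|\chi(x)-\chi(y)|}{|x-y|^2}u^2(x)u^2(y)\,dx\,dy\le\tau.
\]
\end{lemma}

\begin{proof}
We take $z=0$. The constants depend on $M$ and $N$, but not on $\tau$ or $r_0$. The numbers $a_l=2^{-l}\int_{B_{2^{l+2}}}u^2$ satisfy
\[
\sum_{l\ge0}a_l\le8\irt\frac{u^2}{|x|}\le32\pi N.
\]
Let $l_0\ge3$ with $2^{l_0}\ge r_0$, and choose $l_1$ with $\sum_{l=l_0}^{l_1}1/l>32\pi N$. Then $a_l\le1/l$ for some $l\in[l_0,l_1]$. Put $L=2^l$.

The measure $(lu^2+\Psi(u))\,dx$ on $B_{4L}$ has mass at most $(1+4M)L$. We apply \eqref{eq:max} to its image under $x\mapsto|x|$ and find $r\in[L,2L]$ such that the shells $\Sigma_t=\{x\mid r-t\le|x|\le r+t\}$ satisfy
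\begin{equation}\label{eq:shell}
\int_{\Sigma_t}u^2\le\frac{Ct}l,\qquad\nu(\Sigma_t)\le Ct\qquad\hbox{for }0<t\le2L.
\end{equation}
By the case $t=6$ and Lemma \ref{le:local}, $|u|\le C$ on $\Sigma_3$. Hence $\irt|\n\chi|\,\T\le C/l$, by i) of Lemma \ref{le:decay}.

In the double integral it is enough, by symmetry, to consider $|x|<|y|$. The integrand then vanishes unless $|x|<r+1$ and $|y|>r$, and in that case $x,y\in\Sigma_{|x-y|+1}$. We split these pairs according to their distance.
\begin{itemize}
\item Those with $|x-y|\le2$ contribute at most $C\int_{\Sigma_3}u^2\le C/l$, because $u$ is bounded on $\Sigma_3$ and $|x|^{-2}$ is locally integrable.
\item For $1\le i\le l-1$, those with $2^i<|x-y|\le2^{i+1}$ contribute at most $C4^{-i}(2^i/l)^2=C/l^2$, by \eqref{eq:shell}. The sum over $i$ is at most $C/l$.
\item If $|x-y|>L$, then $|x|\le3L$ gives $|y|\le4|x-y|$, so that $|x-y|^{-2}\le4/(L|y|)$. These pairs contribute at most $16\pi Na_l\le C/l$.
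\end{itemize}
The total is at most $C/l_0$. It remains to take $l_0\ge C/\tau$ and $r_1=2^{l_1+1}$.
\end{proof}

The following estimate is the core of the paper.

\begin{lemma}\label{le:key}
For every $\eps>0$ there is $C_\eps>0$ such that
\[
n(u)\le\eps\irt\Psi(u)+C_\eps\qquad\hbox{for all }\lambda\ge\lambda_0,\ u\in\Sol_\lambda.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of solutions along which
\begin{equation}\label{eq:contr}
n:=n(u)\to\infty,\qquad\nu(\RT)\le C_1n.
\end{equation}
We omit the index of the sequence. Constants may depend on $C_1$.

\medskip\noindent{\sc Step 1: two balls which repel each other.}
By \eqref{eq:contr} and bounded overlap, there is $P'\subset P$ with $\#P'\ge n/2$ and $\nu(B_3(z))\le C$ for $z\in P'$. At these points Lemma \ref{le:local} gives
\begin{equation}\label{eq:good}
\int_{B_1(z)}u^2\ge c,\qquad\phi(z)\le C.
\end{equation}
It follows that, for $z\in P'$ and $r>0$,
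\[
\#(P'\cap B_r(z))\le C\int_{B_{r+1}(z)}u^2\le C(r+1)\phi(z)\le C(r+1).
\]
So there is $c_1>0$ such that, for $n$ large, at least $n^2/8$ ordered pairs of points of $P'$ have distance greater than $c_1n$. Consequently there is an integer $j\ge0$ such that, with
\[
R:=2^jc_1n\to\infty,\qquad\kappa:=2^{-j}=\frac{c_1n}R\in\,]0,1],
\]
at least $\kappa n^2/16$ pairs have distance in $]R,2R]$.

Partition $\RT$ into cubes of side $R/10$. A ball of radius $2R$ meets a bounded number of them. Thus at most $Cc_2\kappa n^2$ of these pairs have a member lying in a cube with fewer than $c_2\kappa n$ points of $P'$. If $c_2$ is fixed small enough, there remains a pair $x^0,y^0$ whose two cubes contain at least $c_2\kappa n$ points of $P'$ each.

After a rigid motion, $x^0=-y^0=(d,0,0)$ with $R/2<d\le R$. Put $X=B_{R/4}(x^0)$ and $Y=B_{R/4}(y^0)$. For $R$ large these balls contain the unit neighborhoods of the two cubes. By \eqref{eq:good}, both $\int_Xu^2$ and $\int_Yu^2$ are at least $c\kappa n=c'\kappa^2R$. Moreover $x_1\ge R/4$ on $X$ and $y_1\le-R/4$ on $Y$. Therefore
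\begin{equation}\label{eq:rep}
\int_X\int_Y\frac{x_1-y_1}{|x-y|^3}u^2(x)u^2(y)\,dy\,dx\ge c_3\kappa^4.
\end{equation}

\medskip\noindent{\sc Step 2: a separating plane.}
Since $\nu(\RT)\le C\kappa R$, by \eqref{eq:max} there is $s\in[-R/8,R/8]$ such that
\begin{equation}\label{eq:slab}
\nu(\{|x_1-s|\le t\})\le C_2\kappa t\qquad\hbox{for all }t>0.
\end{equation}
Define
\begin{equation}\label{eq:theta}
\theta(x)=\min\{1,(x_1-s)^+\}.
\end{equation}
Then $\theta=1$ on $X$, $\theta=0$ on $Y$, and $(\theta(x)-\theta(y))(x_1-y_1)\ge0$ everywhere. For $h\ge3$ let
\begin{align*}
Z&=\{z\in P\mid|z_1-s|\le2h\},\\
E&=\{x\mid s\le x_1\le s+1,\ |x-z|\ge2h\hbox{ for all }z\in Z\}.
\end{align*}
The balls $B_3(z)$, $z\in Z$, lie in $\{|x_1-s|\le3h\}$ and have $\nu$-measure at least $c_0$. Also, $\dist(E,A)\ge2h-2\ge h+1$. So \eqref{eq:slab} and iii) of Lemma \ref{le:decay} give
\begin{equation}\label{eq:ZE}
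\#Z\le C_3\kappa h,\qquad\int_E\T\le Che^{-ch},
\end{equation}
with constants independent of $h$. Up to a subsequence, one of two cases occurs.

\medskip\noindent{\sc Case 1:} $\kappa\to0$.
Take $h=1/(2C_3\kappa)$. Then $Z$ is empty, and $|\n\theta|$ is the characteristic function of $E$. By \eqref{eq:rep}, Lemma \ref{le:force} and \eqref{eq:ZE},
\[
c_3\kappa^4\le\Rep(\theta)\le C\kappa^{-1}e^{-c/\kappa},
\]
which is impossible for small $\kappa$.

\medskip\noindent{\sc Case 2:} $\kappa\ge\kappa_0>0$.
Now we make the plane go around the points of $Z$. Fix $h\ge3$ and $\tau>0$, independent of $n$. If $z\in Z$ and $t\ge2h$, then $B_t(z)\subset\{|x_1-s|\le2t\}$, and so $\nu(B_t(z))\le2C_2t$. In particular $\nu(B_3(z))\le4C_2h$, and Lemma \ref{le:local} gives $\phi(z)\le N(h)$.

Lemma \ref{le:sphere}, with $r_0=2h$, therefore provides a function $\chi_z$ for each $z\in Z$, and $r_1$ depends only on $h$ and $\tau$. Put
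\[
\chi=\prod_{z\in Z}\chi_z,\qquad\eta=\theta\chi.
\]
We have $\chi=1$ outside $\{|x_1-s|\le2h+r_1+1\}$, hence on $X$ when $n$ is large. Write
\[
\eta(x)-\eta(y)=\big(\theta(x)-\theta(y)\big)\chi(x)+\theta(y)\big(\chi(x)-\chi(y)\big).
\]
In $\Rep(\eta)$, the first term gives a nonnegative integrand, equal to that of \eqref{eq:rep} on $X\times Y$. The second term is at most $\sum_z|\chi_z(x)-\chi_z(y)|$ in absolute value. Thus
\[
\Rep(\eta)\ge c_3\kappa_0^4-\tau\,\#Z.
\]
On the other hand $|\n\eta|\le{\bf 1}_E+\sum_z|\n\chi_z|$, because $\chi_z=0$ on $B_{2h}(z)$. From Lemma \ref{le:force} and \eqref{eq:ZE} we obtain
\[
c_3\kappa_0^4\le Che^{-ch}+Ch\tau,
\]
with constants independent of $h$ and $\tau$. Letting first $\tau\to0$ and then $h\to\infty$, we reach a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}

From now on ({\bf g4}) is assumed as well.

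\begin{lemma}\label{le:comp}
Let $\lambda_k\to\lambda$ and $u_k\in\Sol_{\lambda_k}$, with $\sup_kI_{\lambda_k}(u_k)<+\infty$. Then, after translations, a subsequence of $(u_k)_k$ converges in $H^1(\RT)$ to an element of $\Sol_\lambda$.
\end{lemma}

\begin{proof}
Take $\lambda_0<\lambda$ so close to $\lambda$ that ({\bf g4}) holds for $\lambda_0$. We may suppose $\lambda_k\ge\lambda_0$. At an end where ({\bf Q}) holds, we apply Lemma \ref{le:sup} to $u_k$ or to $-u_k$. So there is $K\ge\delta$ such that each of the half-lines $[K,+\infty[$ and $]-\infty,-K]$ is of one of two kinds:
\begin{itemize}
\item no $u_k$ takes values in it;
\item ({\bf S}) holds at its end, and $\Theta(t)\ge ct^2$ on it.
\end{itemize}
Let $\Psi(t)=t^2+\Theta^+(t)$, increased by $(|t|-K)^6$ on the half-lines of the first kind. By ({\bf g3}) and ({\bf S}) this weight is admissible. Since $\Psi+|\Theta|\le Ct^2$ on $[-K,K]$, we have
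\[
\Theta(u_k)\ge c\,\Psi(u_k)-C\min\{u_k^2,\delta^2\}.
\]
By \eqref{eq:action}, ii) of Lemma \ref{le:decay}, and Lemma \ref{le:key} with $\eps$ small,
\[
\frac32I_{\lambda_k}(u_k)\ge c\irt\Psi(u_k)-Cn(u_k)\ge\frac c2\irt\Psi(u_k)-C'.
\]
Hence $\irt\Psi(u_k)$, $\|u_k\|_2$ and $n(u_k)$ are bounded. Call $A_k$ and $P_k$ the sets associated with $u_k$. By Lemma \ref{le:local}, $\|u_k\|_\infty\le C$ and
\begin{equation}\label{eq:low}
\int_{B_1(x)}u_k^2\ge c\qquad\hbox{for }x\in A_k.
\end{equation}

\noindent{\sc Claim:} the diameters $d_k$ of $A_k$ are bounded.

If not, along a subsequence and after rigid motions, $A_k$ contains $0$ and $(d_k,0,0)$, with $d_k\to\infty$. Since $\#P_k$ is bounded, there are $s\in[2,d_k-2]$ and $h\ge cd_k$ such that $|z_1-s|>2h$ for all $z\in P_k$. Let $\theta$ be as in \eqref{eq:theta}. By \eqref{eq:low}, Lemma \ref{le:force} and iii) of Lemma \ref{le:decay},
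\[
c\,d_k^{-2}\le\Rep(\theta)\le Ce^{-cd_k}.
\]
This is absurd, and the claim is proved.

Translate $u_k$ so that $0\in A_k$. The claim, the bound in $L^\infty$ and ii) of Lemma \ref{le:decay} give $u_k^2(x)\le Ce^{-c|x|}$. Then $\phi_{u_k}\le C$ and $|\Delta u_k|\le C|u_k|$, so $(u_k)_k$ is bounded in $H^2(\RT)$. By Rellich's theorem and the uniform decay, a subsequence converges in $L^2(\RT)$, and by interpolation in $H^1(\RT)$. The limit is a critical point of $I_\lambda$, and it is not zero by \eqref{eq:low}.
\end{proof}

To produce a solution we use Struwe's monotonicity trick, in the following form. It is a particular case of the theorem of Jeanjean and Toland \cite{JT}; see also \cite{J}.

\begin{theorem}[Jeanjean \& Toland \cite{JT}]\label{th:JT}
Let $J$ and $B\ge0$ be $C^1$ functionals on a Banach space, and suppose that every set on which both are bounded above is bounded. Put $J_\sigma=J+(\sigma-1)B$. Assume that, for some $w$ and all $\sigma\in[1,\sigma_0]$,
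\[
c_\sigma:=\inf_\gamma\max_{t\in[0,1]}J_\sigma(\gamma(t))>\max\{J_\sigma(0),J_\sigma(w)\},
\]
where $\gamma$ ranges over the continuous paths from $0$ to $w$. Then, for almost every $\sigma\in[1,\sigma_0]$, $J_\sigma$ has a bounded Palais-Smale sequence at level $c_\sigma$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
The compactness in i) is Lemma \ref{le:comp} with $\lambda_k=\lambda$. If $\Sol_\lambda\ne\emptyset$, we apply it to a minimizing sequence for $I_\lambda$ on $\Sol_\lambda$ and obtain a ground state.

For ii), we work in $H^1_r$ with $J=I_\lambda$ and $B(u)=\frac12\|\n u\|_2^2$. Choose $\sigma_0>1$ with $J_{\sigma_0}(w)<0$. Since $G(t)\le-\frac m2t^2+Ct^6$, we have
\[
J_\sigma(u)\ge\frac12\|\n u\|_2^2+\frac m2\|u\|_2^2-C\|\n u\|_2^6.
\]
Hence the hypotheses of Theorem \ref{th:JT} hold, and $0<c_\sigma\le c_{\sigma_0}$.

Let $(v_k)_k$ be a bounded Palais-Smale sequence for $J_\sigma$; we argue as in \cite{ADP}. Along a subsequence, $v_k$ converges to a critical point $v$ weakly in $H^1_r$, almost everywhere, and strongly in $L^s(\RT)$ for $2<s<6$, by \cite{St}. Write
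\[
g(t)t=\beta_+(t)-\beta_-(t)-mt^2,\qquad\beta_\pm(t)=(g(t)t+mt^2)^\pm.
\]
The function $\beta_+$ vanishes near $0$ and is $o(t^6)$ at infinity, so $\irt\beta_+(v_k)\to\irt\beta_+(v)$. The Coulomb term converges too. We compare $\langle J_\sigma'(v_k),v_k\rangle\to0$ with $\langle J_\sigma'(v),v\rangle=0$ and apply Fatou's lemma to $\beta_-$. This gives
\[
\limsup_k\big(\sigma\|\n v_k\|_2^2+m\|v_k\|_2^2\big)\le\sigma\|\n v\|_2^2+m\|v\|_2^2.
\]
Thus $v_k\to v$ strongly and $J_\sigma(v)=c_\sigma$. By symmetric criticality, $v$ solves $-\sigma\Delta v+\lambda\phi_vv=g(v)$. The function $u^\sigma(x)=v(\sqrt\sigma\,x)$ then belongs to $\Sol_{\lambda\sigma}$, and $I_{\lambda\sigma}(u^\sigma)=\sigma^{-3/2}c_\sigma\le c_{\sigma_0}$. We let $\sigma\to1$ through such values. Lemma \ref{le:comp} shows that $\Sol_\lambda\ne\emptyset$.

It remains to find $w$. If $G(\zeta)>0$, there is a radial $w$ with $\irt G(w)>0$, see \cite{BL}. After a dilation $\irt G(w)>\frac12\|\n w\|_2^2$, so $I_\lambda(w)<0$ for small $\lambda$.

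Suppose finally that $G(t)/|t|^3$ is unbounded above, say as $t\to+\infty$. Then ({\bf Q}) fails at this end, so ({\bf S}) holds. As $(G/t^3)'=\Theta/t^4$, we get $G(t)/t^3\to+\infty$. For every $N$, therefore, $G(t)\ge Nt^3-C_Nt^2$ on $[0,+\infty[$. If $w\in H_r^1$ is nonnegative and not zero,
\[
I_\lambda\big(t^2w(t\,\cdot)\big)\le t^3\Big(\frac12\|\n w\|_2^2+\frac\lambda4\irt\phi_ww^2-N\|w\|_3^3\Big)+C_Nt\|w\|_2^2.
\]
This is negative if first $N$ and then $t$ are chosen large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By ({\bf f1}), $g(t)=f(t)-Vt$ satisfies ({\bf g1-3}). By ({\bf f2}), for $|t|$ large,
\[
\Theta(t)\ge\frac V2t^2+\Big(1-\frac3\mu\Big)tf(t),\qquad
\big((g(t)/t)^+\big)^{3/2}\le tf(t)\Big(\frac{f(t)}{t^5}\Big)^{1/2}.
\]
So ({\bf S}) holds at both ends. Moreover $F(t)\ge c|t|^\mu$ for $|t|$ large, whence $G(t)/|t|^3\to+\infty$. Theorem \ref{main2} gives the conclusion.
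\end{proof}

\begin{remark}
We make no assertion on the sign, symmetry or uniqueness of the ground states. Condition ({\bf g4}) leaves out some nonlinearities of exactly quadratic growth, such as $g(t)=-t+a|t|t+|t|^{2/3}t$ with $a\ge2\sqrt\lambda$. We also do not know whether the second requirement in ({\bf S}) can be omitted. It follows from the first one when $g(t)=o(|t|^{7/3})$.
\end{remark}

\section{The nonexistence result}\label{se:nonex}

\subsection{Two lemmas on radial solutions}

In this section $V,\lambda>0$ are arbitrary, and $I_f$ denotes the action of \eqref{SM} with nonlinearity $f$. The first lemma is essentially due to Ruiz \cite{Ru}.

\begin{lemma}\label{le:min}
Let $f$ be odd, continuous and nonnegative on $[0,+\infty[$, with $f(t)=o(t)$ at zero and $f(t)=o(t^2)$ at infinity. Then $I_f$ has a minimum on $H^1_r$. If the minimum is negative, it is attained at a positive radial solution of \eqref{SM}.
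\end{lemma}

\begin{proof}
For $u\in H^1_r$ put $D=\irt\phi_uu^2$ and $N=\|u\|^2+D$. Testing the Poisson equation with $|u|$ gives $\|u\|_3^3\le\|\n u\|_2D^{1/2}\le N$.

Choose $\delta>0$ with $F(t)\le Vt^2/4$ for $|t|\le\delta$, and let $\Omega=\{|u|>\delta\}$. The radial estimate $|u(x)|\le C\|u\|/|x|$ of \cite{St} shows that $\Omega\subset B_{C\|u\|}$. Hence $(\int_\Omega u^2)^2\le C\|u\|D\le CN^{3/2}$. For every $\eps>0$ we deduce
\[
\irt F(u)\le\frac V4\|u\|_2^2+\eps\|u\|_3^3+C_\eps\int_\Omega u^2\le\frac V4\|u\|_2^2+\eps N+C'_\eps N^{3/4}.
\]
So $I_f(u)\ge cN-CN^{3/4}$, and $I_f$ is coercive on $H^1_r$. It is weakly lower semicontinuous there, by the compact embeddings. Thus it has a minimizer, which we may take nonnegative. The conclusion follows from symmetric criticality and the strong maximum principle.
\end{proof}

The second lemma says that a positive radial solution cannot climb far into a region where $f$ is constant. What matters is that the bound is universal. Set $\Lambda:=11\cdot9^9$.

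\begin{lemma}\label{le:flat}
Let $a,\tau>0$ and let $f$ be locally Lipschitz, with
\[
a(t/\tau)^{10}\le f(t)\le a\quad\hbox{for }0\le t\le\tau,\qquad f(t)=a\quad\hbox{for }t\ge\tau.
\]
Then every positive radial solution of \eqref{SM} satisfies $u\le\Lambda\tau$.
\end{lemma}

\begin{proof}
The solution is of class $C^2$ and tends to zero at infinity. Let $T=u(x^0)=\max u$ and $\ell=\sqrt{T/a}$. We may assume $T\ge2\tau$. Since $\Delta u(x^0)\le0$ and $\phi$ is radially decreasing,
\begin{equation}\label{eq:pot}
V+\lambda\phi(x)\le\frac aT=\ell^{-2}\qquad\hbox{for }|x|\ge|x^0|.
\end{equation}
The function $u+a|x-x^0|^2/6$ is subharmonic, so $u\ge5T/6>\tau$ at some point of $\partial B_\ell(x^0)$. If $R$ is the largest radius at which $u=\tau$, it follows that $R\ge|x^0|$ and $2R\ge\ell$.

The positive function $y(r)=ru(r)$ satisfies
\[
y''=\Big(V+\lambda\phi-\frac{f(u)}u\Big)y.
\]
By \eqref{eq:pot}, $y''\le\ell^{-2}y$ for $r\ge R$. The maximum principle gives $y(r)\ge y(R)e^{-(r-R)/\ell}$ there. On $[R,R+\ell]$ we therefore have $\tau\ge u\ge\tau/(3e)>\tau/9$, and consequently
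\[
-y''\ge\Big(9^{-9}\frac a\tau-\ell^{-2}\Big)y=\ell^{-2}\Big(9^{-9}\frac T\tau-1\Big)y.
\]
As $y$ is positive on an interval of length $\ell$, Sturm's comparison theorem gives $9^{-9}T/\tau-1\le\pi^2<10$.
\end{proof}

\subsection{Proof of Theorem \ref{nonex}}

All the nonlinearities below are defined for $t\ge0$ and extended as odd functions. In each case we construct, independently of $V$ and $\lambda$, a function $f$, numbers $s_k\ge t_k\to+\infty$, and functions $f_k$ satisfying the hypotheses of Lemma \ref{le:min}, such that:
\begin{enumerate}
\item $f(t)/t^{10}$ is nonincreasing and $f(t_k)/t_k^2\to+\infty$;
\item $f_k=f$ on $[0,s_k]$;
\item given $V$ and $\lambda$, for $k$ large every positive radial solution of \eqref{SM} with nonlinearity $f_k$ is bounded by $s_k$.
\end{enumerate}

These properties imply the theorem. Indeed, fix a radial $w\in C_0^\infty(\RT)$ with $0\le w\le1$, $w\ne0$, and put $w_k(x)=t_kw(\sqrt{t_k}\,x)$. By 1, $F(t)\ge f(t_k)t^{11}/(11t_k^{10})$ on $[0,t_k]$. Hence, by 2,
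\[
I_{f_k}(w_k)\le t_k^{3/2}\Big(C-c\,\frac{f(t_k)}{t_k^2}\Big)\to-\infty.
\]
For $k$ large, Lemma \ref{le:min} gives a positive radial solution $u_k$ for $f_k$ with $I_{f_k}(u_k)\le I_{f_k}(w_k)$. By 2 and 3, $u_k$ solves \eqref{SM} with nonlinearity $f$, and $I_f(u_k)=I_{f_k}(u_k)\to-\infty$.

\medskip\noindent{\sc Construction for} a).
For $k\in\mathbb Z$ let $t_k=\Lambda^{2k}$ and $s_k=\Lambda t_k$. Define $f(0)=0$ and
\[
f(t)=\left\{
\begin{array}{ll}
t_k^p&\hbox{if }t_k\le t\le s_k,\\[2pt]
t_k^p\,(t/s_k)^{2p}&\hbox{if }s_k\le t\le t_{k+1}.
\end{array}
\right.
\]
Then $f$ is locally Lipschitz and nondecreasing, and $\Lambda^{-p}t^p\le f(t)\le t^p$. Property 1 holds because $2<p<5$. The functions $f_k(t)=f(\min\{t,t_k\})$ satisfy 2. Property 3 is Lemma \ref{le:flat} with $\tau=t_k$ and $a=t_k^p$.

\medskip\noindent{\sc Construction for} b).
We proceed by induction, starting from $t_1=1$ and $f(t)=t^3$ on $[0,1]$. Once $f$ is defined on $[0,t_k]$, let $f_k=f$ there and
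\[
f_k(t)=f(t_k)(t/t_k)^{\mu-1}\qquad\hbox{for }t\ge t_k.
\]
Since $\mu<3$, we have $f_k(t)-Vt\le t^2/\sqrt k$ beyond a point that does not depend on $V$. By Lemma \ref{le:sup} with $\lambda_0=1/k$, there is $s_k\ge t_k$ which bounds from above all the solutions for $f_k$, for all $V>0$ and $\lambda\ge1/k$.

We put $f=f_k$ on $[t_k,s_k]$. Then we continue with $f(t)=f(s_k)(t/s_k)^3$ up to a point $t_{k+1}\ge2s_k$ at which $f(t_{k+1})\ge(k+1)t_{k+1}^2$. The quotient $f(t)/t^3$ is nonincreasing, so properties 1--3 hold and $tf(t)\le t^4$. The quotient $f(t)/t^{\mu-1}$ is nondecreasing, so $0<\mu F(t)\le tf(t)$. This completes the proof.\hfill$\square$

\begin{remark}\label{re:neg}
Take the function $f$ constructed for a), and replace it by $|t|^{p-1}t$ for $|t|\ge t_{k+1}$. The new nonlinearity satisfies the hypotheses of Theorem \ref{main}, and $u_k$ is still a solution. For $k$ large the ground state level is therefore negative. So, unlike those of \cite{AP}, the ground states of Theorem \ref{main} need not lie at the mountain pass level.
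\end{remark}

\end{document}
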